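# A short proof of the de la Peña–Montgomery-Smith decoupling inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a generalized U-statistic of order $k$ is an explicit linear combination of $2^k$ conditional expectations of copies of its decoupled version. This identity, polarization and one elementary fourth-moment estimate give a self-contained proof of both tail decoupling inequalities of de la Peña and Montgomery-Smith. The proof uses no induction on the order, no symmetrization inequality and no earlier decoupling theorem. Its constants are explicit, and those inside the probabilities are optimal up to a factor $2^k$.

## 1. Introduction

Let $n\ge k\ge2$, write $[k]=\{1,\dots,k\}$, and let $I$ be the set of $k$-tuples $\mathbf i=(i_1,\dots,i_k)$ of distinct elements of $[n]$. Let $X_1,\dots,X_n$ be independent random variables, not necessarily identically distributed, in a measurable space $S$. Let $X^0,X^1,\dots,X^k$ be independent copies of the vector $(X_1,\dots,X_n)$. We call the family $(X_i^r)$ *the array*.

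Given kernels $f_{\mathbf i}:S^k\to B$ with values in a Banach space $B$, put

$$
F(y^1,\dots,y^k)=\sum_{\mathbf i\in I}f_{\mathbf i}(y^1_{i_1},\dots,y^k_{i_k}),\qquad y^1,\dots,y^k\in S^n .
$$

The U-statistic and its decoupled version are

$$
U=F(X^0,\dots,X^0),\qquad D=F(X^1,\dots,X^k).
$$

We make the usual convention that norms of linear combinations of the terms $f_{\mathbf i}(X^{j_1}_{i_1},\dots,X^{j_k}_{i_k})$ are measurable functions of the array. This is automatic for measurable kernels and separable $B$. No integrability is assumed.

**Theorem.** *Let $K=4(32k)^k$.*

**(a)** *For every $t>0$,*

$$
\mathbb P(\|U\|\ge t)\le K\,\mathbb P\big((2k-1)^k\|D\|\ge t\big).
$$

**(b)** *Suppose that, for every $\mathbf i\in I$ and every permutation $\pi$ of $[k]$,*

$$
f_{i_1\dots i_k}(X_{i_1},\dots,X_{i_k})=f_{i_{\pi(1)}\dots i_{\pi(k)}}(X_{i_{\pi(1)}},\dots,X_{i_{\pi(k)}})\quad\text{a.s.}\tag{S}
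$$

*Then, for every $t>0$,*

$$
\mathbb P(\|D\|\ge t)\le K\,\mathbb P\Big(\frac{(2k)^k}{k!}\|U\|\ge t\Big).
$$

Both inner constants are at most $K$. So this contains Theorem 1 of de la Peña and Montgomery-Smith [5] in full, with $C_k=\tilde C_k=4(32k)^k$.

### Earlier work

De la Peña [2] proved the corresponding inequalities for expectations of convex functions. De la Peña and Montgomery-Smith proved the tail inequalities for $k=2$ in [4] and for all $k$ in [5], with unspecified constants. Their proof of (a) has three steps:

1. The inequality $\mathbb P(\|\xi\|\ge t)\le3\,\mathbb P(\|\xi+\xi'\|\ge 2t/3)$ for i.i.d. $\xi,\xi'$ replaces $U$ by a sum of two independent copies.
2. The sum of all $2^k$ statistics formed from two samples is controlled by random swaps and hypercontractivity of Rademacher chaos.
3. The remaining $2^k-2$ partly decoupled statistics are handled by induction on $k$, applied conditionally.

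Their proof of (b) combines the Mazur–Orlicz polarization formula with a second hypercontractive estimate, for multinomial selectors. That estimate is obtained using the two-sided decoupling theorem of [2].

Later accounts include [3, §3.4], [6] and, for (a), [9, Appendix D]. Every proof of (a) that I know follows the inductive plan above.

For constants in direction (a), the textbook value for convex functions is $2^k\prod_{j=2}^k(j^j-1)$ [3, Theorem 3.1.1], which is of size $k^{\Theta(k^2)}$. In direction (b), constants of size $k^{O(k)}$ are recorded in [11] for polynomials. For multilinear forms in symmetric variables, Kwapień [7] proved the convex inequalities with constants $k^k$ and $k^k/k!$. Ritzwoller and Syrgkanis [12] give a different, one-sided moment bound designed for U-statistics of growing order.

### What is new

The new ingredient is identity (3) below. It expresses $U$ exactly in terms of copies of the *fully* decoupled statistic, for arbitrary kernels. Steps 1 and 3 therefore disappear, and (a) and (b) follow by the same argument from two inclusion–exclusion formulas.

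The two hypercontractive estimates and the appeal to [2] are replaced by one lemma, proved here from scratch. Apart from elementary inequalities, the only outside result used is the Hahn–Banach theorem. To my knowledge, the constants in (a) are also new at this level of generality.

The other ingredients are known:

- Lemma 1 combines the usual inductive proof of Bonami's inequality [1] with a Paley–Zygmund argument; see [10, Theorems 9.24 and 10.23]. The passage to Banach spaces by a norming functional is from [8] and is also used in [5].
- Resampling within the array, and the polarization in part (b), are as in [2, 5].
- Random colouring of the indices is a standard way to decouple *centred* multilinear forms; see [13, 14]. There, terms with the wrong colours are deleted, and centring is needed to restore them. Here, arguments with the wrong colour are replaced by independent copies, and the unwanted terms cancel.

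## 2. Two lemmas

A *colouring with $m$ colours* is a sequence $\omega=(\omega_1,\dots,\omega_n)$ of independent random variables, uniformly distributed on an $m$-element set. A function of $\omega$ has *degree at most $d$* if it is a sum of functions each depending on at most $d$ of the $\omega_i$.

**Lemma 1.** *If $Q$ is a $B$-valued function of degree at most $k$ of a colouring with $m$ colours, then*

$$
\mathbb P\big(\|Q\|\ge\|\mathbb EQ\|\big)\ge\tfrac14(16m)^{-k}.
$$

*Proof.* Put $\lambda=4\sqrt m$. We first show that every real function $q$ of degree at most $d$ satisfies

$$
\|q\|_4^2\le\lambda^d\|q\|_2^2. \tag{1}
$$

We use induction on $n$, for all $d$ at once. If $n=0$ or $d=0$, then $q$ is constant and (1) is clear.

Otherwise write $q=g+h$, where $g$ is the average of $q$ over $\omega_n$. Then $g$ has degree at most $d$ in $n-1$ variables, so it satisfies (1). The summands of $q$ that do not involve $\omega_n$ cancel in $h=q-g$. Hence setting $\omega_n=a$ in $h$ gives a function $h_a$ of degree at most $d-1$ in $n-1$ variables, and

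$$
\mathbb Eh^4=\frac1m\sum_a\mathbb Eh_a^4\le\frac{\lambda^{2d-2}}m\Big(\sum_a\mathbb Eh_a^2\Big)^2=m\lambda^{2d-2}(\mathbb Eh^2)^2 .
$$

That is, $4\|h\|_4^2\le\lambda^d\|h\|_2^2$.

Since $h$ averages to zero over $\omega_n$, we have $\mathbb Egh=\mathbb Eg^3h=0$. Expanding $(g+h)^4$ and using $4gh^3\le2g^2h^2+2h^4$ gives

$$
\mathbb Eq^4\le\mathbb E(g^4+8g^2h^2+3h^4)\le\mathbb E(g^2+4h^2)^2 .
$$

By the triangle inequality in $L^2$,

$$
\|q\|_4^2\le\|g\|_4^2+4\|h\|_4^2\le\lambda^d\big(\|g\|_2^2+\|h\|_2^2\big)=\lambda^d\|q\|_2^2 .
$$

This proves (1).

Now choose a real-linear functional $\varphi$ of norm at most one with $\varphi(\mathbb EQ)=\|\mathbb EQ\|$. The function $q=\varphi(Q-\mathbb EQ)$ has mean zero and degree at most $k$, and $q\ge0$ implies $\|Q\|\ge\|\mathbb EQ\|$. If $q\equiv0$ we are done. Otherwise rescale $q$ so that $\mathbb Eq^2=1$. By Cauchy–Schwarz,

$$
\mathbb E|q|=2\,\mathbb E\big[q\mathbf 1_{\{q\ge0\}}\big]\le2\,\mathbb P(q\ge0)^{1/2}.
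$$

Hölder's inequality and (1) now give

$$
1=(\mathbb Eq^2)^3\le(\mathbb E|q|)^2\,\mathbb Eq^4\le4\,\mathbb P(q\ge0)\,(16m)^k.\qquad\blacksquare
$$

From now on, colourings are independent of the array and have at most $k$ colours. The symbols $\mathbb E_\omega$ and $\mathbb P_\omega$ refer to the colouring alone, with the array fixed. Thus $\mathbb E_\omega$ is a finite average.

A *coloured copy* of a random vector $W$ is a function $Q$ of the array and a colouring $\omega$ such that $Q$ has the same law as $W$ and, for each fixed array, has degree at most $k$ in $\omega$.

**Lemma 2.** *Suppose that $V=\sum_Tc_T\,\mathbb E_\omega Q_T$ a.s., where the sum has at most $2^k$ terms, each $Q_T$ is a coloured copy of $W$ (with its own colouring), and the real numbers $c_T$ satisfy $0<\sum_T|c_T|\le L$. Then, for every $t>0$,*

$$
\mathbb P(\|V\|\ge t)\le K\,\mathbb P(L\|W\|\ge t).
$$

*Proof.* Fix an array for which the identity holds and $\|V\|\ge t$. Then $\|\mathbb E_\omega Q_T\|\ge t/L$ for some $T$, so Lemma 1 gives

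$$
\sum_T\mathbb P_\omega(L\|Q_T\|\ge t)\ge\tfrac14(16k)^{-k}.
$$

Integrating over such arrays yields

$$
2^k\,\mathbb P(L\|W\|\ge t)\ge\tfrac14(16k)^{-k}\,\mathbb P(\|V\|\ge t).\qquad\blacksquare
$$

## 3. Proof of the theorem

### Part (a)

Let $\omega$ be a colouring with colour set $[k]$. For $T\subseteq[k]$ define

$$
Q_T=F(Y^1,\dots,Y^k),\qquad
Y_i^r=\begin{cases}X_i^0&\text{if }r\in T\text{ and }\omega_i=r,\\ X_i^r&\text{otherwise.}\end{cases}
$$

Each index $i$ has only one colour, so $X_i^0$ occurs at most once among $Y_i^1,\dots,Y_i^k$. Hence, for every fixed $\omega$, the $kn$ variables $Y_i^r$ are independent, and $Y_i^r$ has the law of $X_i$. So $Q_T$ has the law of $D$. The summand of $Q_T$ indexed by $\mathbf i$ involves only the colours $\omega_{i_1},\dots,\omega_{i_k}$. Thus $Q_T$ is a coloured copy of $D$.

For $A\subseteq[k]$, let $F_A$ be the value of $F$ with $X^0$ in each position $r\in A$ and $X^r$ in each position $r\notin A$. In particular $F_{[k]}=U$. Since $i_1,\dots,i_k$ are distinct, the events $\{\omega_{i_r}=r\}$, $r\in T$, are independent, and each has probability $1/k$. Averaging each summand of $Q_T$ therefore gives

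$$
k^{|T|}\,\mathbb E_\omega Q_T=\sum_{A\subseteq T}(k-1)^{|T|-|A|}F_A. \tag{2}
$$

Multiply (2) by $(1-k)^{k-|T|}$ and sum over $T$. By the binomial theorem, the coefficient of $F_A$ becomes

$$
\sum_{T:\,A\subseteq T\subseteq[k]}(k-1)^{|T|-|A|}(1-k)^{k-|T|}=\big((k-1)+(1-k)\big)^{k-|A|},
$$

which is $1$ if $A=[k]$ and $0$ otherwise. Hence

$$
\boxed{\;U=\sum_{T\subseteq[k]}k^{|T|}(1-k)^{k-|T|}\;\mathbb E_\omega Q_T.\;} \tag{3}
$$

The absolute values of the coefficients sum to $(2k-1)^k$, so Lemma 2 gives (a). $\blacksquare$

For example, when $k=2$, write $F_{ab}=F(X^a,X^b)$. Then (3) reads

$$
F_{00}=\underbrace{(F_{00}+F_{02}+F_{10}+F_{12})}_{4\,\mathbb E_\omega Q_{\{1,2\}}}-\underbrace{(F_{02}+F_{12})}_{2\,\mathbb E_\omega Q_{\{1\}}}-\underbrace{(F_{10}+F_{12})}_{2\,\mathbb E_\omega Q_{\{2\}}}+\underbrace{F_{12}}_{Q_\varnothing}.
$$

### Part (b)

For nonempty $T\subseteq[k]$, let $\omega$ be a colouring with colour set $T$, and define

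$$
R_T=F(Z,\dots,Z),\qquad Z_i=X_i^{\omega_i}.
$$

For every fixed $\omega$, the vector $Z$ has the law of $X^0$. Each summand of $R_T$ involves only $k$ of the $\omega_i$. Thus $R_T$ is a coloured copy of $U$. Since $(\omega_{i_1},\dots,\omega_{i_k})$ is uniform on $T^k$ for each $\mathbf i\in I$,

$$
|T|^k\,\mathbb E_\omega R_T=\sum_{j_1,\dots,j_k\in T}F(X^{j_1},\dots,X^{j_k}).
$$

Multiply by $(-1)^{k-|T|}$ and sum over $T$. The coefficient of $F(X^{j_1},\dots,X^{j_k})$ becomes $\sum_{T\supseteq\{j_1,\dots,j_k\}}(-1)^{k-|T|}$. This is $1$ if $(j_1,\dots,j_k)$ is a permutation of $[k]$ and $0$ otherwise.

For a permutation $\pi$, reindexing the sum over $I$ gives

$$
F(X^{\pi(1)},\dots,X^{\pi(k)})=\sum_{\mathbf i\in I}f_{i_{\pi(1)}\dots i_{\pi(k)}}\big(X^{\pi(1)}_{i_{\pi(1)}},\dots,X^{\pi(k)}_{i_{\pi(k)}}\big)=D\quad\text{a.s.}
$$

The last equality is (S) applied to $(X^1_{i_1},\dots,X^k_{i_k})$, which has the same law as $(X_{i_1},\dots,X_{i_k})$. Hence

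$$
D=\frac1{k!}\sum_{\varnothing\ne T\subseteq[k]}(-1)^{k-|T|}\,|T|^k\;\mathbb E_\omega R_T\quad\text{a.s.} \tag{4}
$$

The absolute values of the coefficients sum to at most $(2k)^k/k!$, so Lemma 2 gives (b). $\blacksquare$

This completes the proof of the theorem.

## 4. Two complements

The convex decoupling inequalities, which were an input to the original proof, follow directly from the same identities.

**Corollary.** *Let $\Phi:[0,\infty)\to[0,\infty)$ be convex and nondecreasing. Then*

$$
\mathbb E\,\Phi(\|U\|)\le\mathbb E\,\Phi\big((2k-1)^k\|D\|\big).
$$

*If (S) holds, then also*

$$
\mathbb E\,\Phi(\|D\|)\le\mathbb E\,\Phi\Big(\frac{(2k)^k}{k!}\|U\|\Big).
$$

*Proof.* In the setting of Lemma 2, put $p_T=|c_T|/\sum_{T'}|c_{T'}|$. The triangle inequality and Jensen's inequality give

$$
\Phi(\|V\|)\le\sum_Tp_T\,\mathbb E_\omega\Phi(L\|Q_T\|)\quad\text{a.s.}
$$

Taking expectations gives $\mathbb E\Phi(\|V\|)\le\mathbb E\Phi(L\|W\|)$. Apply this to (3) and (4). $\blacksquare$

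For $k=2$ the first constant is $9$, slightly larger than the $8$ of [2]. For $k=3$ it is $125$, against $624$ in [3, Theorem 3.1.1].

Finally, neither inner constant in the theorem can be reduced by more than a factor $2^k$, whatever constant stands in front of the probability.

**Proposition.** *Fix $k\ge2$ and positive constants $C,L$. Consider real symmetric kernels and i.i.d. variables.*

1. *If $\mathbb P(|U|\ge t)\le C\,\mathbb P(L|D|\ge t)$ for all such data and all $n,t$, then $L\ge k^k$.*
2. *If $\mathbb P(|D|\ge t)\le C\,\mathbb P(L|U|\ge t)$ for all such data and all $n,t$, then $L\ge k^k/k!$.*

*Proof.* In both parts take $t=|I|=n(n-1)\cdots(n-k+1)$, so that $t/n^k\to1$ as $n\to\infty$.

For the first part, let $f_{\mathbf i}(x_1,\dots,x_k)=x_1\cdots x_k$, and let $X_i\in\{0,1\}$ equal $1$ with probability $p$. Then $\mathbb P(U\ge t)=p^n$. If $N$ is the total number of ones in $X^1,\dots,X^k$, then

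$$
0\le D\le\prod_{r=1}^k\sum_{i=1}^nX_i^r\le(N/k)^k .
$$

Suppose $L<k^k$, and fix $n$ so large that $L(n/k)^k<t$. Then $LD\ge t$ forces $N\ge n+1$. The assumed inequality gives $p^n\le C\binom{kn}{n+1}p^{n+1}$, which is false for small $p$.

For the second part, we adapt the classical extremal example for polarization. Let $X_i$ be uniform on $[k]$, and let $f_{\mathbf i}$ be the indicator that its $k$ arguments are distinct. If $n_a$ is the number of indices $i$ with $X_i^0=a$, then

$$
0\le U=k!\,n_1\cdots n_k\le k!\,(n/k)^k .
$$

With positive probability, $X_i^r=r$ for all $i\in[n]$ and $r\in[k]$, and then $D=t$. The assumed inequality therefore forces $L\,k!\,(n/k)^k\ge t$. Let $n\to\infty$. $\blacksquare$

No optimality is claimed for the outer constant $K$.
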